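\documentclass{amsart}

\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Qbar}{\bar{\Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\rhob}{\bar{\rho}}
\newcommand{\rhobf}{\bar{\rho}_{f,\lambda}}
\newcommand{\ep}{\varepsilon}
\newcommand{\epb}{\bar{\varepsilon}}
\newcommand{\fl}{\mathrm{fl}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Obs}{Obs}
\DeclareMathOperator{\Sel}{Sel}
\newcommand{\adz}{\ad^{0}\!}

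\begin{document}

\title[Uniform bounds for obstructed primes]
{Uniform bounds for the obstructed primes of modular deformation problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weston showed that the universal deformation ring of the mod $\lambda$ Galois
representation of a newform of weight $k \geq 3$ is a power series ring in
three variables for all but finitely many $\lambda$. We give an explicit bound
for the total size of the exceptional primes of all newforms of a given weight
$k$, level $N$ and character. The bound is $O(k \log kN)$ times the dimension
of the space of forms, and its dependence on the level is best possible. It
follows that for a set of primes $\ell$ of density one, every newform with
$k \geq 3$ and $kN \leq \ell^{1/3}/\log \ell$ is unobstructed at every prime
above $\ell$. In weight $2$ we drop Weston's hypothesis on $a_{\ell}$: for all
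but finitely many $\lambda$ the ring is either a power series ring or a
hypersurface $T_{1}A+T_{2}B=0$, and we say which.
\end{abstract}

\maketitle

\section{Introduction}

Consider a newform $f=\sum a_{n}q^{n}$ with weight $k \geq 2$, level $N$,
character $\omega$ and coefficient field $K$, together with a finite set $S$ of
primes which includes those dividing $N$. A prime $\lambda$ of $K$, with
residue field $k_{\lambda}$ of characteristic $\ell$, determines a semisimple
representation
$$\rhobf : G_{\Q,S\cup\{\ell\}} \to \GL_{2}k_{\lambda}.$$
When it is absolutely irreducible it has a universal deformation ring
$R^{S}_{f,\lambda}$. Write $\Obs_{S}(f)$ for the set of $\lambda$ at which
either absolute irreducibility or the isomorphism
\begin{equation} \label{eq:main}
R^{S}_{f,\lambda} \cong W(k_{\lambda})[[T_{1},T_{2},T_{3}]]
\end{equation}
fails. Weston \cite[Theorem 1]{Weston1} proved that $\Obs_{S}(f)$ is finite if
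$k \geq 3$. For $k=2$ he proved that it is finite apart from the primes with
$a_{\ell}^{2} \equiv \omega(\ell) \pmod{\lambda}$.

In this paper we make that theorem uniform in $f$ and $S$, and we describe the
ring at the primes which it omits in weight $2$. Call $\lambda$
{\it degenerate} if $k=2$, $\ell \nmid N$,
$a_{\ell}^{2} \equiv \omega(\ell) \pmod{\lambda}$, and $\rhobf$ is semisimple on
a decomposition group at $\ell$. We measure a set $X$ of primes of $K$ by
$$\|X\| := \sum_{\lambda \in X} [K_{\lambda}:\Q_{\ell}] \log \ell .$$
Let $N_{S}$ be the product of $N$ and the primes of $S$ not dividing $N$. Let
$d$ be the sum of the dimensions of the spaces of modular forms
$M_{k}(N,\omega')$, where $\omega'$ runs over the Galois conjugates of $\omega$.

\begin{mainthm} \label{mt1}
Let $f_{1},\dots,f_{m}$ be newforms of weight $k$, level $N$ and character
$\omega$, no two of which are Galois conjugate. If $k \geq 3$, then
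\begin{equation} \label{eq:bound}
\sum_{i=1}^{m} \|\Obs_{S}(f_{i})\| \leq 24\,d\,k\log(kN_{S}).
\end{equation}
If $k=2$, the same inequality holds once the degenerate primes are removed from
each $\Obs_{S}(f_{i})$.
\end{mainthm}

One has $d \leq kN^{2}$. Thus for a single form of weight $k \geq 3$, the number
of exceptional primes and the logarithm of the largest of them are both
$O(k^{2}N^{2}\log kN_{S})$. The sum in (\ref{eq:bound}) may be taken over all the
newforms at once, and it then has the right order of growth in the level: for
each even $k \geq 4$ there are infinitely many $N$ for which the left side is
$\gg d\log N_{S}$ (Proposition~\ref{prop:sharp}).

Our second result gives the ring for all $k \geq 2$ and all $S$. For
$p \nmid N\ell$ put
$$r_{p} := \dim \Hom_{G_{p}}\bigl(\rhobf,\rhobf(1)\bigr).$$
This is non-zero exactly when $\lambda$ divides the non-zero algebraic integer
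\begin{equation} \label{eq:ep}
e_{p} := (p-1)\bigl(a_{p}^{2}-p^{k-2}(p+1)^{2}\omega(p)\bigr).
\end{equation}
Put $r_{\ell}:=1$ if $\lambda$ is degenerate and $r_{\ell}:=0$ otherwise.

\begin{mainthm} \label{mt2}
There is a finite set $\Sigma_{f}$ of primes of $K$, independent of $S$ and with
$\|\Sigma_{f}\| \leq 24\,d\,k\log(kN)$, such that for
$\lambda \notin \Sigma_{f}$ the representation $\rhobf$ is absolutely
irreducible and the following hold, with
$r := r_{\ell}+\sum_{p \in S,\ p \nmid N\ell} r_{p}$.
\begin{enumerate}
\item The ring $R^{S}_{f,\lambda}$ is a flat complete intersection over
$W(k_{\lambda})$, with a minimal presentation by $3+r$ generators and $r$
relations.
\item If $r=0$, then (\ref{eq:main}) holds. If $r>0$, then $R^{S}_{f,\lambda}$
is not regular.
\item If $r=r_{\ell}=1$, then there are non-units $A,B$ such that
$$R^{S}_{f,\lambda} \cong
W(k_{\lambda})[[T_{1},T_{2},T_{3},T_{4}]]/(T_{1}A+T_{2}B).$$
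\end{enumerate}
\end{mainthm}

For fixed $f$ and $S$ we have $r=r_{\ell}$ for all but finitely many $\lambda$.
So in weight $2$, with finitely many exceptions, (3) holds at the degenerate
primes and (\ref{eq:main}) holds at all the others.

Weston \cite[Theorem 2]{Weston1} made his theorem explicit for six forms of
level one. Theorem~\ref{mt1} allows the weight and level to grow with $\ell$.

\begin{mainthm} \label{mt3}
Fix $\delta>0$, and for each newform take $S$ to be the set of primes dividing
its level. The following hold for all $\ell$ in a set of primes of natural
density one.
\begin{enumerate}
\item Every newform with $k \geq 3$ and $kN \leq \ell^{1/3}/\log \ell$ satisfies
(\ref{eq:main}) at every $\lambda$ above $\ell$.
\item Fix a prime of $\Qbar$ above $\ell$. Among the newforms of level one and
weight at most $\ell/(\log \ell)^{1+\delta}$, the proportion satisfying
(\ref{eq:main}) at that prime is at least $1-(\log \ell)^{-\delta/2}$.
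\end{enumerate}
\end{mainthm}

Up to twist, every mod $\ell$ representation of level one already occurs in
weight at most $\ell+1$ \cite{Edixhoven}. The range in (2) is therefore within a
logarithmic factor of the whole range.

We compare these statements with earlier work. Weston \cite{Weston2} for
squarefree level, and Hatley \cite{Hatley} in general, confined the obstructed
primes to some explicit local factors and the congruence primes of $f$. The
congruence primes of a single form were bounded by Murty \cite{Murty} and by
Murty and Pasten \cite{MurtyPasten}. Theorem~\ref{mt1} shows that the obstructed
primes of all the newforms together satisfy a bound of that kind. The
qualitative theorem was extended to Hilbert modular forms by Gamzon
\cite{Gamzon}, and for a set of primes of density one to $\GL_{n}$ by Guiraud
\cite{Guiraud}. Khare and Patrikis \cite{KharePatrikis} bound adjoint Selmer
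groups at a given prime in terms of congruence data. The role of semisimplicity
at $\ell$ in weight $2$ is known from \cite{DavidWeston} and
\cite[Theorem 3.1]{BGKK}, and obstructed problems in weight $2$ are also studied
in \cite{Bingol}.

Three natural statements remain beyond our methods. We do not obtain a bound
$O_{k}([K:\Q]\log N_{S})$ for each form separately, and we do not reach weights
comparable to $\ell$ in Theorem~\ref{mt3}. Nor do we show that a form without
complex multiplication has finitely many degenerate primes, as is predicted in
\cite{DavidWeston} and \cite[Section 3]{BGKK}. For forms with complex
multiplication we show that there are $O(\sqrt{x})$ of them up to $x$
(Proposition~\ref{prop:cm}).

The proofs rest on two statements.
\begin{enumerate}
\item If $f$ is congruent modulo $\lambda$ to no other eigenform in
$M_{k}(N,\omega)$, and $\ell$ avoids a few explicit primes, then all
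obstructions are local and none occurs at a prime dividing $N$.
\item The congruences between all the eigenforms, at all primes, are recorded in
one non-zero integer of controlled size.
\end{enumerate}
The first is deduced from the modularity lifting theorem of Diamond, Flach and
Guo \cite{DFG} and the duality criterion of Section~\ref{s2}. This follows the
version of Weston's argument sketched in \cite[Section 3]{BGKK}, except that we
allow arbitrary ramification at the primes dividing $N$; that removes the need
for level lowering or for a case analysis of local components. The local
computations are in Sections~\ref{s3} and~\ref{s4}. The second statement is
proved in Section~\ref{s5} from Sturm's bound and Hadamard's inequality, in the
spirit of \cite{Murty}, \cite{MurtyPasten} and of Ullmo's estimates for
discriminants of Hecke algebras \cite{Ullmo}. The passage from local to global
relations, and the proof of flatness from a finite quotient, are ideas of
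B\"ockle \cite{Bockle1}, \cite{Bockle3}. The three theorems are proved in
Section~\ref{s6}.

\subsection*{Notation}

We regard $\Qbar$ as a subfield of $\C$. For a finite set of primes $U$, the
group $G_{\Q,U}$ is the largest quotient of $G_{\Q}$ unramified outside $U$ and
infinity. We fix decomposition and inertia groups $G_{p} \supset I_{p}$. The
$\ell$-adic cyclotomic character is $\ep$, its reduction is $\epb$, and $M(1)$
is the twist of $M$ by $\ep$. We write $\adz\rho \subset \ad\rho$ for the
endomorphisms of trace zero, and $h^{i}$ for the dimension of $H^{i}$.

Frobenius elements are arithmetic. The representation $\rho_{f,\lambda}$ has
determinant $\ep^{k-1}\omega$, and $\Frob_{p}$ has trace $a_{p}$ for
$p \nmid N\ell$. This is the dual of the representation used in \cite{Weston1};
the deformation rings are the same.

\section{Deformation theory} \label{s2}

\subsection{Universal deformation rings} \label{s21}

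Let $\kappa$ be a finite field of characteristic $\ell \geq 5$ and put
$W=W(\kappa)$. Let $U$ be a finite set of primes containing $\ell$, and let
$\rhob : G_{\Q,U} \to \GL_{2}\kappa$ be odd and absolutely irreducible. Write
$R_{U}$ for its universal deformation ring. Fix a lifting
$\mu : G_{\Q,U} \to W^{\times}$ of $\det\rhob$, and write $R^{0}_{U}$ for the
quotient which classifies deformations of determinant $\mu$.

We use the following facts from \cite[Section 1]{Mazur}. First,
\begin{equation} \label{eq:twist}
R_{U} \cong R^{0}_{U}\,\hat{\otimes}_{W}\,W[[\Gamma]],
\end{equation}
where $\Gamma$ is the maximal abelian pro-$\ell$ quotient of $G_{\Q,U}$. This
group is the product of $\Z_{\ell}$ and a finite group, and the finite group is
trivial if no $p \in U$ is $1$ modulo $\ell$. Second,
\begin{equation} \label{eq:euler}
h^{1}(G_{\Q,U},\ad\rhob)=3+h^{2}(G_{\Q,U},\ad\rhob), \quad
h^{1}(G_{\Q,U},\adz\rhob)=2+h^{2}(G_{\Q,U},\adz\rhob).
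\end{equation}
Third, with $r=h^{2}(G_{\Q,U},\ad\rhob)$ there is a presentation
\begin{equation} \label{eq:pres}
R_{U} \cong W[[T_{1},\dots,T_{3+r}]]/(F_{1},\dots,F_{r}), \qquad
F_{i} \in (\ell)+\m^{2},
\end{equation}
where $\m$ is the maximal ideal. The ring $R^{0}_{U}$ has the analogous
presentation in terms of $\adz\rhob$.

\begin{lemma} \label{lemma:ci}
Suppose that $R^{0}_{U}/(y,z)$ is finite over $W$ for some non-units $y,z$. Then
$\ell,F_{1},\dots,F_{r}$ is a regular sequence. If also $r>0$ and $\rhob$ has a
deformation to $W$, then $R_{U}$ is not regular.
\end{lemma}
\begin{proof}
By (\ref{eq:twist}) we have $\dim R_{U}/\ell \leq 3$. The power series ring in
(\ref{eq:pres}) is regular of dimension $4+r$, so the first claim follows, and
$\dim R_{U}=4$. Given a homomorphism $R_{U} \to W$, translate the $T_{i}$ so
that it sends them to zero. Each $F_{i}$ then has zero constant term, and so
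lies in $\m^{2}$. Hence $R_{U}$ has embedding dimension $4+r$.
\end{proof}

\subsection{A criterion for all obstructions to be local} \label{s22}

Suppose now that $\rhob|_{G_{\ell}}$ is the reduction of a crystalline
representation with determinant $\mu$ and Hodge--Tate weights $0$ and $k-1$,
where $2 \leq k \leq \ell-2$. The Fontaine--Laffaille liftings of
$\rhob|_{G_{\ell}}$ with these weights and with determinant $\mu$ are classified
by a power series ring in four variables over $W$. The corresponding subspace
$L \subseteq H^{1}(G_{\ell},\adz\rhob)$ satisfies
\begin{equation} \label{eq:fl}
\dim L = h^{0}(G_{\ell},\adz\rhob)+1;
\end{equation}
see \cite[Section 2.4.1]{CHT}. Let $R^{\fl}_{U}$ be the quotient of $R^{0}_{U}$
defined by the Fontaine--Laffaille condition at $\ell$. No condition is imposed
at the other primes of $U$.

\begin{proposition} \label{prop:criterion}
Suppose that $R^{\fl}_{U_{0}}=W$ for some set $U_{0}$ as above.
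\begin{enumerate}
\item We have $H^{2}(G_{p},\adz\rhob)=0$ for every $p \in U_{0}-\{\ell\}$.
\item For every finite $U \supseteq U_{0}$, restriction is an isomorphism
$$H^{2}(G_{\Q,U},\ad\rhob) \to \bigoplus_{p \in U}H^{2}(G_{p},\ad\rhob).$$
\end{enumerate}
\end{proposition}
\begin{proof}
Put $M=\adz\rhob$; its Cartier dual is $M(1)$. We have $H^{0}(G_{\Q},M)=0$ by
Schur's lemma. We also have $H^{0}(G_{\Q},\ad\rhob(1))=0$, since an isomorphism
$\rhob \cong \rhob(1)$ would give $\epb^{2}=1$ on taking determinants.

Let $\Sel \subseteq H^{1}(G_{\Q,U_{0}},M)$ consist of the classes which lie in
$L$ at $\ell$. This is the tangent space of $R^{\fl}_{U_{0}}$, so it is zero.
The dual Selmer group $\Sel^{*} \subseteq H^{1}(G_{\Q,U_{0}},M(1))$ consists of
the classes which lie in $L^{\perp}$ at $\ell$ and vanish at the other primes of
$U_{0}$. In the Greenberg--Wiles formula \cite[Proposition 1.6]{Wiles} the terms
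at $\ell$ and at infinity cancel, by (\ref{eq:fl}) and the oddness of $\rhob$.
With the local Euler characteristic formula we are left with
$$-\dim\Sel^{*} = \sum_{p \in U_{0}-\{\ell\}}
\bigl(h^{1}(G_{p},M)-h^{0}(G_{p},M)\bigr)
= \sum_{p \in U_{0}-\{\ell\}} h^{2}(G_{p},M).$$
Both sides must vanish, which gives (1) and $\Sel^{*}=0$.

By Poitou--Tate duality \cite[Theorem I.4.10]{Milne}, the cokernel of the map in
(2) is dual to $H^{0}(G_{\Q},\ad\rhob(1))=0$. Its kernel is dual to the group of
classes in $H^{1}(G_{\Q,U},\kappa(1)\oplus M(1))$ which vanish at every
$p \in U$. Such a class with values in $M(1)$ is unramified outside $U_{0}$ and
lies in $\Sel^{*}$, so it is zero. Such a class with values in $\kappa(1)$ is
zero by Kummer theory, because a rational number whose valuations are all
divisible by $\ell$ is an $\ell$th power.
\end{proof}

\section{Local invariants, $\ell \neq p$} \label{s3}

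\subsection{Conductors}

At the primes dividing the level we need only one fact. Write $a(\rho)$ for the
conductor exponent of an $\ell$-adic representation $\rho$ of $G_{p}$.

\begin{lemma} \label{lemma:cond}
Assume $\ell \nmid p(p^{2}-1)$. If
$\rho,\rho' : G_{p} \to \GL_{2}\Qbar_{\ell}$ have the same semisimplified
reduction, then $a(\rho') \leq \max(a(\rho),1)$.
\end{lemma}
\begin{proof}
Let $I'$ be the kernel of the tame character $I_{p} \to \Z_{\ell}(1)$. Its
pro-order is prime to $\ell$. Therefore $\rho$ and $\rho'$ have the same Swan
conductor, and their spaces of $I'$-invariants have the same dimension $n$.

Consider the eigenvalues $\zeta$ of a generator of $I_{p}/I'$ on either of these
spaces. They reduce to $1$, and conjugation by Frobenius shows that they are
permuted by $\zeta \mapsto \zeta^{p}$. As there are at most two of them,
$\zeta^{p^{2}-1}=1$, and so $\zeta=1$. If $n \leq 1$, it follows that the
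$I_{p}$-invariants of both representations have dimension $n$, whence
$a(\rho')=a(\rho)$. If $n=2$, then $\rho'$ is tame and has a non-zero
$I_{p}$-invariant vector, whence $a(\rho') \leq 1$.
\end{proof}

\subsection{Unramified primes}

Let $f$ and $\lambda$ be as in the introduction and put $\rhob=\rhobf$. The
following computation is also made in \cite[Section 3.1]{Weston2}.

\begin{lemma} \label{lemma:unr}
For $p \nmid N\ell$ we have $h^{2}(G_{p},\ad\rhob)=r_{p}$, and $r_{p} \neq 0$ if
and only if $\lambda \mid e_{p}$. Moreover $e_{p} \neq 0$, and each conjugate of
$e_{p}$ has absolute value at most $p^{3k}$.
\end{lemma}
\begin{proof}
The first equality is local duality. Let $\alpha,\beta$ be the eigenvalues of
$\rhob(\Frob_{p})$. Then $r_{p} \neq 0$ exactly when $\{\alpha,\beta\}$ meets
$\{p\alpha,p\beta\}$, that is, when $(p-1)(\alpha-p\beta)(\beta-p\alpha)=0$.
This product is the reduction of $-pe_{p}$. Finally, in every complex embedding
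Deligne's bound gives $|a_{p}|^{2} \leq 4p^{k-1} < p^{k-2}(p+1)^{2}$, so that
$$0<|e_{p}| \leq 2(p-1)p^{k-2}(p+1)^{2} \leq 3p^{k+1} \leq p^{3k}. \qedhere$$
\end{proof}

\section{Local invariants, $\ell = p$} \label{s4}

Throughout this section $\ell>2k$ and $\ell \nmid N$. We put $\rhob=\rhobf$,
$\kappa=k_{\lambda}$ and $W=W(\kappa)$.

\subsection{Computation of local invariants} \label{s41}

By theorems of Deligne and Fontaine \cite[Theorems 2.5 and 2.6]{Edixhoven},
there are two possibilities. If $a_{\ell} \not\equiv 0 \pmod{\lambda}$, then
\begin{equation} \label{eq:ord}
\rhob|_{G_{\ell}} \cong
\begin{pmatrix} \epb^{k-1}\psi_{1} & * \\ 0 & \psi_{2}\end{pmatrix}
\end{equation}
with $\psi_{1},\psi_{2}$ unramified, $\psi_{1}\psi_{2} \equiv \omega$ and
$\psi_{2}(\Frob_{\ell}) \equiv a_{\ell}$. If $a_{\ell} \equiv 0$, then
$\rhob|_{G_{\ell}}$ is absolutely irreducible, and $I_{\ell}$ acts through
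$\theta^{k-1}$ and $\theta^{\ell(k-1)}$ for a character $\theta$ of order
$\ell^{2}-1$.

\begin{proposition} \label{prop:ell}
\begin{enumerate}
\item The semisimplification of $\rhob|_{G_{\ell}}$ determines $a_{\ell}$ modulo
$\lambda$.
\item If $\rhob$ is absolutely irreducible, then so is its restriction to the
quadratic subfield of the $\ell$th cyclotomic field.
\item We have $h^{2}(G_{\ell},\ad\rhob)=h^{2}(G_{\ell},\adz\rhob)=r_{\ell}$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (1), note that $\psi_{2}$ is the only unramified constituent in
(\ref{eq:ord}), and that there is none when $a_{\ell} \equiv 0$.

If (2) fails, then $\rhob \cong \rhob\otimes\epb^{(\ell-1)/2}$, so the ratio of
the two characters of $I_{\ell}$ has order two. This ratio is $\epb^{k-1}$ or
$\theta^{(\ell-1)(k-1)}$. Hence $\ell-1$ or $\ell+1$ divides $2(k-1)$, contrary
to $\ell>2k$.

For (3), we have $H^{2}(G_{\ell},\kappa)=0$, and $H^{2}(G_{\ell},\ad\rhob)$ is
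dual to $\Hom_{G_{\ell}}(\rhob,\rhob(1))$. If $\rhob|_{G_{\ell}}$ is
irreducible, this vanishes because $\epb^{2} \neq 1$ on $G_{\ell}$. In the case
(\ref{eq:ord}), since $k<\ell-1$, the representations $\rhob$ and $\rhob(1)$ of
$G_{\ell}$ have a common constituent only if $k=2$ and $\psi_{1}=\psi_{2}$. The
last equation is equivalent to $a_{\ell}^{2} \equiv \omega(\ell)$. The only
common constituent is then $\epb\psi_{1}$, which is a quotient of
$\rhob|_{G_{\ell}}$ only if (\ref{eq:ord}) splits. If it does split, the space
of homomorphisms is a line.
\end{proof}

\subsection{Degenerate primes} \label{s42}

Assume now that $\lambda$ is degenerate. Choose a basis in which
$\rhob|_{G_{\ell}}=\mathrm{diag}(\epb\psi,\psi)$ with $\psi$ unramified. Fix a
lifting $\mu$ of the determinant such that $\mu\ep^{-1}$ is unramified, and fix
$\tau \in G_{\ell}$ with $\epb(\tau) \neq 1$. Every lifting $\rho$ of
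$\rhob|_{G_{\ell}}$ is strictly conjugate to one with $\rho(\tau)$ diagonal. Let
$R_{\ell}$ classify the liftings which have this property and have determinant
$\mu$.

We have $\adz\rhob=\kappa(1)\oplus\kappa\oplus\kappa(-1)$ on $G_{\ell}$, the
summands being the upper, diagonal and lower entries. The tangent space of
$R_{\ell}$ decomposes accordingly as
$$H:=H^{1}(G_{\ell},\adz\rhob)=H_{+}\oplus H_{0}\oplus H_{-}.$$
Since $\ell \geq 5$, the summands have dimensions $2$, $2$ and $1$, and
$H^{2}(G_{\ell},\adz\rhob)=H^{2}(G_{\ell},\kappa(1))$ is a line. Thus
$$R_{\ell}=P_{\ell}/(\Phi), \qquad \Phi \in (\ell)+\m^{2},$$
with $P_{\ell}$ a power series ring in five variables over $W$. The
Fontaine--Laffaille subspace is $L=L_{+}\oplus L_{0}$, where $L_{+}$ is spanned
by the Kummer classes of units and $L_{0}$ consists of the unramified classes.
These two lines are exact annihilators of each other under the Tate pairing of
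$H_{+}$ with $H_{0}$.

Local rings of this type are computed in \cite{Bockle2}. We need the shape of
$\Phi$ together with its position relative to $L$, and we derive this directly.

\begin{proposition} \label{prop:shape}
There are non-units $t_{1},t_{2},A,B \in P_{\ell}$ with $\Phi=t_{1}A+t_{2}B$,
such that the differentials $dt_{1},dt_{2}$ are linearly independent forms on
$H$ which vanish on $L$.
\end{proposition}
\begin{proof}
The lower triangular liftings are unobstructed, because
$H^{2}(G_{\ell},\kappa\oplus\kappa(-1))=0$. They are therefore classified by a
formally smooth quotient $P_{\ell}/(u_{1},u_{2})$ of $R_{\ell}$, where
$du_{1},du_{2}$ cut out $H_{0}\oplus H_{-}$. After a linear change of
$u_{1},u_{2}$ we may assume that $du_{1}$ vanishes on $L_{+}$. Write
$\Phi=u_{1}v_{1}+u_{2}v_{2}$. Since $\Phi$ has no linear term modulo $\ell$, the
$v_{i}$ are non-units. The quadratic term of $\Phi$ modulo $\ell$ is
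$Q=du_{1}\,dv_{1}+du_{2}\,dv_{2}$.

A tangent vector $c=c_{+}+c_{0}+c_{-}$ extends to a lifting over
$\kappa[t]/t^{3}$ if and only if $Q(c)=0$. The obstruction to such an extension
is also a non-zero multiple of the cup product $[c,c]$ formed with the Lie
bracket. Only the component of $[c,c]$ in $H^{2}(G_{\ell},\kappa(1))$ can be
non-zero, and it equals $4\,c_{0}\cup c_{+}$. Hence $Q(c)=0$ if and only if
$c_{0}\cup c_{+}=0$.

Take $c$ with $0 \neq c_{+} \in L_{+}$. Then $du_{1}(c)=0$ and
$du_{2}(c) \neq 0$, so $dv_{2}(c)=0$ if and only if $c_{0} \in L_{0}$. It
follows that $dv_{2}$ vanishes on $L$ but not on the kernel of $du_{1}$. We may
therefore take $t_{1}=u_{1}$, $t_{2}=v_{2}$, $A=v_{1}$ and $B=u_{2}$.
\end{proof}

Call a lifting {\it ordinary} if it has an unramified free quotient of rank one.

\begin{lemma} \label{lemma:two}
There are non-units $y,z \in R_{\ell}$ such that the universal lifting is
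ordinary modulo $(y,z)$.
\end{lemma}
\begin{proof}
Let $\rho_{ij}$ be the entries of the universal lifting, and let $C$ be the ideal
generated by the values of $\rho_{21}$. For a linear form $\phi$ on $C/\m C$,
the function
$$g \mapsto \phi(\rho_{21}(g))\,(\epb\psi)(g)^{-1}$$
is a cocycle with values in $\kappa(-1)$ which vanishes at $\tau$. A coboundary
vanishing at $\tau$ is zero. So the dual of $C/\m C$ injects into the line
$H_{-}$, and $C$ is generated by one element $y$.

Modulo $y$ the entry $\rho_{22}$ is a character lifting $\psi$. By local class
field theory its restriction to $I_{\ell}$ factors through the procyclic group
$1+\ell\Z_{\ell}$. Take $z=\rho_{22}(\gamma)-1$, where $\gamma \in I_{\ell}$
maps to a generator of this group.
\end{proof}

\section{Congruence primes} \label{s5}

\subsection{The exceptional set}

Let $\E$ be the set of systems of eigenvalues $b=(b_{n})$ of the Hecke operators
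$T_{n}$, with $n$ prime to $2N$, on the sum of the spaces $M_{k}(N,\omega')$
with $\omega'$ conjugate to $\omega$. Old and Eisenstein systems are included.
The set $\E$ is stable under $G_{\Q}$ and has at most $d$ elements. Each $b_{n}$
is an algebraic integer with $|b_{n}| \leq \sigma_{k-1}(n) \leq n^{k}$. By
strong multiplicity one, distinct newforms have distinct systems, and none of
these is Eisenstein. Two systems $b,b'$ are {\it congruent} modulo a prime $\LL$
of $\Qbar$ if $b_{n} \equiv b'_{n} \pmod{\LL}$ for all $n$ prime to $2N$.

\begin{definition} \label{def:sigma}
The set $\Sigma_{f}$ consists of the primes $\lambda$ of $K$ such that either:
\begin{enumerate}
\item $\ell \leq 2k$, or $\ell \mid p(p^{2}-1)$ for some prime $p \mid N$; or
\item the system of $f$ is congruent to a different element of $\E$ modulo some
prime of $\Qbar$ above $\lambda$.
\end{enumerate}
\end{definition}

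\subsection{A determinant}

For each $\ell$ fix a prime $\LL$ of $\Qbar$ above it, and let $c_{\ell}$ be the
number of elements of $\E$ which are congruent modulo $\LL$ to some other
element.

\begin{lemma} \label{lemma:det}
We have $\sum_{\ell} c_{\ell}\log\ell \leq 20\,d\,k\log(kN)$.
\end{lemma}
\begin{proof}
For $b \in \E$, the series $g_{b}=\sum_{(n,2N)=1}b_{n}q^{n}$ is a modular form of
weight $k$ on $\Gamma_{1}(4N^{2})$ by \cite[Lemma 4.6.5]{Miyake}. It is a
non-zero eigenvector of the $T_{n}$ with $n$ prime to $2N$, with eigenvalues
$b_{n}$. Hence the $g_{b}$ are linearly independent. A non-zero form of this
weight and level vanishes at infinity to order at most
$k(4N^{2})^{2}/12 \leq Y:=(kN)^{4}$. So, with $e=\#\E$, there are distinct
$n_{1},\dots,n_{e} \leq Y$, all prime to $2N$, for which the square matrix
$$D=(b_{n_{i}})_{1 \leq i \leq e,\ b \in \E}$$
is invertible.

The matrix $G=DD^{t}$ has entries in $\Z$, because $\E$ is Galois stable. By
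Hadamard's inequality and $e \leq Y$,
$$0<|\det G| \leq (eY^{2k})^{e} \leq Y^{(2k+1)e}.$$
Modulo $\LL$ the set $\E$ falls into at most $e-c_{\ell}/2$ congruence classes.
This number bounds the rank of $D$ modulo $\LL$, and therefore the rank of $G$
modulo $\ell$. By the theory of elementary divisors, the exponent of $\ell$ in
$\det G$ is at least $c_{\ell}/2$. Thus
$$\sum_{\ell}c_{\ell}\log\ell \leq 2(2k+1)\,e\log Y \leq 20\,d\,k\log(kN).
\qedhere$$
\end{proof}

\begin{proposition} \label{prop:count}
For $f_{1},\dots,f_{m}$ as in Theorem~\ref{mt1}, we have
$$\sum_{i=1}^{m}\|\Sigma_{f_{i}}\| \leq 24\,d\,k\log(kN).$$
\end{proposition}
\begin{proof}
Let $K_{i}$ be the coefficient field of $f_{i}$. The conjugates $\sigma f_{i}$,
for $\sigma : K_{i} \to \Qbar$, give distinct elements of $\E$. In particular
$\sum_{i}[K_{i}:\Q] \leq d$.

By Chebyshev's bound, the sum of $\log\ell$ over the primes in
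Definition~\ref{def:sigma}(1) is at most
$2k\log 4+3\log N \leq 4k\log(kN)$. These primes therefore contribute at most
$4\,d\,k\log(kN)$.

Suppose that a prime $\lambda$ of $K_{i}$ satisfies
Definition~\ref{def:sigma}(2), by means of a prime $\LL'$ of $\Qbar$. There are
$[K_{i,\lambda}:\Q_{\ell}]$ embeddings $\sigma$ with
$\sigma^{-1}(\LL)=\lambda$. Each extends to an automorphism of $\Qbar$ carrying
$\LL'$ to $\LL$, so each such $\sigma f_{i}$ is counted in $c_{\ell}$. The total
contribution of these primes is thus at most $\sum_{\ell}c_{\ell}\log\ell$, and
Lemma~\ref{lemma:det} applies.
\end{proof}

\section{Modular deformation problems} \label{s6}

\subsection{Modular representations} \label{s61}

Fix $f$ and $\lambda \notin \Sigma_{f}$. Put $\rhob=\rhobf$,
$\kappa=k_{\lambda}$ and $W=W(\kappa)$. Choose an embedding
$\Qbar \to \Qbar_{\ell}$ inducing $\lambda$, and let $\LL$ be the prime of
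$\Qbar$ which it defines. Since $\ell \nmid \varphi(N)$, the character
$\mu=\ep^{k-1}\omega$ takes values in $W^{\times}$.

\begin{lemma} \label{lemma:irr}
The representation $\rhob$ is absolutely irreducible. No newform $g \neq f$ of
weight $k$, level dividing $N$ and character $\omega$ has the same
representation modulo $\LL$.
\end{lemma}
\begin{proof}
A form $g$ as in the second statement would satisfy $a_{p}(g) \equiv a_{p}$ for
all $p \nmid N\ell$, and also for $p=\ell$ by Proposition~\ref{prop:ell}(1). By
the Hecke relations the systems of $f$ and $g$ would be congruent, contrary to
$\lambda \notin \Sigma_{f}$.

Suppose that $\rhob$ is reducible over $\bar{\kappa}$. Then (\ref{eq:ord})
holds, so $\rhob=\bar{\chi}_{1}\oplus\epb^{k-1}\bar{\chi}_{2}$ with
$\bar{\chi}_{1},\bar{\chi}_{2}$ unramified at $\ell$ and
$a_{\ell} \equiv \bar{\chi}_{1}(\ell)$. The product of their conductors divides
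$N$. Their Teichm\"uller lifts satisfy $\chi_{1}\chi_{2}=\omega$, as $\omega$
has order prime to $\ell$. Hence the Eisenstein system with
$b_{p}=\chi_{1}(p)+p^{k-1}\chi_{2}(p)$ belongs to $\E$. (When $k=2$ and both
characters are trivial this requires $N>1$, which holds because $f$ exists.)
This system is congruent to that of $f$, which is again a contradiction.
\end{proof}

We use the following modularity lifting theorems. Their hypotheses are that
$\rhob$ comes from a newform of weight $k<\ell$ and level prime to $\ell$, and
that it is absolutely irreducible over the quadratic subfield of the $\ell$th
cyclotomic field. These hold here by Lemma~\ref{lemma:irr} and
Proposition~\ref{prop:ell}(2).

\begin{theorem} \label{thm:rt}
Let $U$ be a finite set of primes containing those which divide $N\ell$.
\begin{enumerate}
\item {\rm (Diamond, Flach and Guo \cite[Section 3]{DFG})} The ring
$R^{\fl}_{U}$ is reduced, and it is finite and flat over $W$. Every $W$-algebra
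homomorphism $R^{\fl}_{U} \to \Qbar_{\ell}$ gives the representation attached to
a newform of weight $k$ and level prime to $\ell$.
\item {\rm (Wiles \cite{Wiles}, Taylor and Wiles \cite{TaylorWiles}, Diamond
\cite{Diamond})} If $k=2$ and $a_{\ell} \not\equiv 0 \pmod{\lambda}$, then the
quotient of $R^{0}_{U}$ which classifies deformations ordinary at $\ell$ is
finite over $W$.
\end{enumerate}
\end{theorem}

Let $U_{0}$ be the set of primes dividing $N\ell$.

\begin{proposition} \label{prop:W}
We have $R^{\fl}_{U_{0}}=W$, and $\lambda$ is unramified over $\ell$.
\end{proposition}
\begin{proof}
Let $g$ be the newform attached to a $W$-algebra homomorphism
$R^{\fl}_{U_{0}} \to \Qbar_{\ell}$. The level of a newform of level prime to
$\ell$ is the conductor, away from $\ell$, of its $\ell$-adic representation
\cite{Carayol}. So the level of $g$ is divisible only by primes dividing $N$,
and by Lemma~\ref{lemma:cond} it divides $N$. The character of $g$ is $\omega$,
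because the determinant is $\mu$. By Lemma~\ref{lemma:irr} we have $g=f$.

The ring $R^{\fl}_{U_{0}}$ is generated over $W$ by traces
\cite[Section 1.8]{Mazur}, so it has exactly one $W$-algebra homomorphism to
$\Qbar_{\ell}$. Being reduced, finite and flat, it equals $W$. It follows that
$a_{p} \in W$ for all $p \nmid N\ell$. These coefficients generate $K$, so
$K_{\lambda}$ is unramified over $\Q_{\ell}$.
\end{proof}

\subsection{Proof of Theorem~\ref{mt2}} \label{s62}

The bound on $\|\Sigma_{f}\|$ is the case $m=1$ of
Proposition~\ref{prop:count}, and irreducibility is Lemma~\ref{lemma:irr}. Keep
the notation above and put $U=S\cup\{\ell\}$, so that
$R^{S}_{f,\lambda}=R_{U}$.

By Proposition~\ref{prop:W} we may apply Proposition~\ref{prop:criterion}. For
$p \mid N$ it gives $H^{2}(G_{p},\adz\rhob)=0$, and $H^{2}(G_{p},\kappa)=0$
because $p \not\equiv 1 \pmod{\ell}$. With Lemma~\ref{lemma:unr} and
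Proposition~\ref{prop:ell}(3) we find
$$h^{2}(G_{\Q,U},\ad\rhob)=\sum_{p \in U}h^{2}(G_{p},\ad\rhob)=r.$$
Proposition~\ref{prop:W} also provides a deformation to $W$. So (1) and (2) will
follow from (\ref{eq:pres}) and Lemma~\ref{lemma:ci}, once we find non-units
$y,z$ with $R^{0}_{U}/(y,z)$ finite over $W$.

Suppose first that $r_{\ell}=0$. The liftings of $\rhob|_{G_{\ell}}$ of
determinant $\mu$ are then unobstructed. They are classified by a power series
ring over $W$ in $3+h^{1}(G_{\ell},\adz\rhob)-h^{0}(G_{\ell},\adz\rhob)=6$
variables. The Fontaine--Laffaille quotient is a power series ring in four
variables, so it is cut out by two elements. Their images $y,z$ satisfy
$R^{0}_{U}/(y,z)=R^{\fl}_{U}$, and Theorem~\ref{thm:rt}(1) applies. If
$r_{\ell}=1$, we take instead the images of the elements of
Lemma~\ref{lemma:two} and apply Theorem~\ref{thm:rt}(2).

It remains to prove (3). Assume $r=r_{\ell}=1$. Then no $p \in U$ is $1$ modulo
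$\ell$, so $R_{U} \cong R^{0}_{U}[[T_{4}]]$ by (\ref{eq:twist}). Restriction
\begin{equation} \label{eq:res}
H^{2}(G_{\Q,U},\adz\rhob) \to H^{2}(G_{\ell},\adz\rhob)
\end{equation}
is an isomorphism of lines, and the same is true with $U_{0}$ in place of $U$.
By (\ref{eq:euler}), the space $V=H^{1}(G_{\Q,U},\adz\rhob)$ has dimension three
and equals its subspace $H^{1}(G_{\Q,U_{0}},\adz\rhob)$. The kernel of
$V \to H/L$ is therefore the tangent space of $R^{\fl}_{U_{0}}$, which is zero.
As $\dim H/L=3$, this map is an isomorphism.

Write $R^{0}_{U}=P/J$, where $P$ is a power series ring in three variables over
$W$ and $J \subseteq (\ell)+\m^{2}$. Restricting the universal deformation to
$G_{\ell}$ gives a homomorphism $R_{\ell} \to R^{0}_{U}$, which we lift to
$P_{\ell} \to P$. Let $T_{1},T_{2},F \in P$ be the images of the elements
$t_{1},t_{2},\Phi$ of Proposition~\ref{prop:shape}. Since $V \cong H/L$, the
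elements $T_{1},T_{2}$ extend to a system of coordinates $T_{1},T_{2},T_{3}$ on
$P$. Moreover $F \in J$, and $F=T_{1}A+T_{2}B$ with $A,B$ non-units.

We claim that $J=(F)$. Put $P'=P/(\m J+(F))$. By construction, the restriction
to $G_{\ell}$ of the universal deformation lifts to $P'$ with determinant $\mu$.
As (\ref{eq:res}) is injective, the global obstruction to lifting to $P'$
vanishes too. Hence $P' \to R^{0}_{U}$ has a section. This section induces an
isomorphism on tangent spaces, so it is surjective, and $P'=R^{0}_{U}$. Thus
$J=\m J+(F)$, and Nakayama's lemma proves the claim. \qed

\subsection{Proof of Theorem~\ref{mt1}} \label{s63}

Let $\lambda \in \Obs_{S}(f_{i})$ be neither degenerate nor in
$\Sigma_{f_{i}}$. By Theorem~\ref{mt2} and Lemma~\ref{lemma:unr}, $\lambda$
divides the number $e_{p}$ of (\ref{eq:ep}) attached to $f_{i}$, for some
$p \in S$ not dividing $N$. By Proposition~\ref{prop:W} it is unramified, so
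that $[K_{i,\lambda}:\Q_{\ell}]\log\ell=\log\#k_{\lambda}$. For given $i$ and
$p$, these primes therefore contribute at most
$$\log|N_{K_{i}/\Q}(e_{p})| \leq 3k\,[K_{i}:\Q]\log p .$$
Summing, and adding the bound of Proposition~\ref{prop:count}, we get at most
$$24\,d\,k\log(kN)+3\,d\,k\sum_{p \in S,\ p \nmid N}\log p
\leq 24\,d\,k\log(kN_{S}).$$
There are no degenerate primes when $k \geq 3$, so this proves the theorem. \qed

\begin{proposition} \label{prop:sharp}
There is an absolute constant $c>0$ with the following property. For each even
$k \geq 4$ there are infinitely many primes $N$ such that, with $S=\{N\}$ and
with $f_{1},\dots,f_{m}$ representing all Galois orbits of newforms of weight
$k$ on $\Gamma_{0}(N)$, the left side of (\ref{eq:bound}) is at least
$c\,d\log N$.
\end{proposition}
\begin{proof}
Let $x$ be large. By Linnik's theorem there is a prime $N$ with $\log N \ll x$
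which is $1$ modulo every prime $\ell \leq x$. Let $\lambda$ lie above a prime
$\ell$ with $5 \leq \ell \leq x$. Then
$h^{1}(G_{\Q,\{N,\ell\}},k_{\lambda})=2$. If $\rhob_{f_{i},\lambda}$ is
absolutely irreducible, the second formula of (\ref{eq:euler}) shows that its
deformation ring has a tangent space of dimension at least four. So in any case
$\lambda \in \Obs_{S}(f_{i})$.

For large $N$ the number of newforms is at least $d/2$. The left side of
(\ref{eq:bound}) is therefore at least
$\frac{d}{2}\sum_{5 \leq \ell \leq x}\log\ell \gg dx \gg d\log N$.
\end{proof}

\subsection{Proof of Theorem~\ref{mt3}} \label{s64}

Write $\Obs(f)$ for $\Obs_{S}(f)$ when $S$ is the set of primes dividing the
level.

For (1), let $x$ be large and put $y=x^{1/3}/\log x$. We sum (\ref{eq:bound})
over the conjugacy classes of characters modulo $N$, using
$\dim M_{k}(\Gamma_{1}(N)) \leq kN^{2}$, and then over all $k \geq 3$ and $N$
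with $kN \leq y$. This shows that the primes $\ell$ lying below an element of
$\Obs(f)$, for some newform $f$ in this range, satisfy
$$\sum \log\ell \leq \sum_{kN \leq y}24k^{2}N^{2}\log y
\ll y^{3}(\log y)^{2} \ll x/\log x .$$
There are thus $O(x/(\log x)^{2})$ such primes. Since $t^{1/3}/\log t$ is
eventually increasing, (1) holds for every other $\ell \leq x$.

For (2), put $y(t)=t/(\log t)^{1+\delta}$. Let $u(\ell)$ be the proportion of
newforms $f$ of level one and weight at most $y(\ell)$ for which the chosen
prime of $\Qbar$ lies above an element of $\Obs(f)$. As in the proof of
Proposition~\ref{prop:count}, a prime $\lambda \in \Obs(f)$ accounts for exactly
$[K_{\lambda}:\Q_{\ell}]$ such conjugates of $f$. At level one $d \ll k$, and
the number of newforms of weight at most $y$ is $\gg y^{2}$ for large $y$. So
Theorem~\ref{mt1} gives
$$\sum_{x<\ell \leq 2x}u(\ell)\log\ell \ll
\frac{1}{y(x)^{2}}\sum_{k \leq y(2x)}k^{2}\log k
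\ll \frac{x}{(\log x)^{\delta}}.$$
Hence $u(\ell)>(\log\ell)^{-\delta/2}$ for only $O(x/(\log x)^{1+\delta/2})$
primes in $(x,2x]$. These primes have density zero. \qed

\subsection{Forms with complex multiplication} \label{s65}

For such forms the degenerate primes can be counted directly, whatever the
coefficient field.

\begin{proposition} \label{prop:cm}
Let $f$ have weight $2$ and complex multiplication. Then $\Obs_{S}(f)$ contains
$O_{f,S}(\sqrt{x})$ primes of residue characteristic at most $x$.
\end{proposition}
\begin{proof}
By Theorem~\ref{mt1} it is enough to count the large $\ell \leq x$ which lie
below a degenerate $\lambda$. Let $f$ come from a Hecke character $\chi$ of
modulus $\mathfrak{f}$ of an imaginary quadratic field $E$, so that
$\chi((\alpha))=\alpha$ for $\alpha \equiv 1 \pmod{\mathfrak{f}}$. Fix integral
ideals $\mathfrak{a}$ representing the ray classes modulo $\mathfrak{f}$.

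Let $\LL$ be a prime of $\Qbar$ above a degenerate $\lambda$. Since
$a_{\ell} \neq 0$, the prime $\ell$ splits in $E$ as
$\mathfrak{l}\bar{\mathfrak{l}}$, with $\mathfrak{l}$ below $\LL$. Write
$\bar{\mathfrak{l}}\mathfrak{a}=(\alpha)$ with
$\alpha \equiv 1 \pmod{\mathfrak{f}}$, and put $t=\alpha+\bar{\alpha} \in \Z$.
Then $|\alpha| \ll \sqrt{x}$. Both $\chi(\mathfrak{l})$ and $\bar{\alpha}$ lie
in $\LL$, so
$$t \equiv \alpha=\chi(\bar{\mathfrak{l}})\chi(\mathfrak{a})
\equiv a_{\ell}\,\chi(\mathfrak{a}) \pmod{\LL}.$$
Thus $t^{2} \equiv \gamma \pmod{\LL}$, where
$\gamma=\omega(\ell)\chi(\mathfrak{a})^{2}$ belongs to a fixed finite set of
algebraic integers.

There are $O(\sqrt{x})$ pairs $(t,\gamma)$. If $t^{2} \neq \gamma$, then $\ell$
divides the norm of $t^{2}-\gamma$. This is a non-zero integer of size
$x^{O(1)}$, so it has $O(1)$ prime factors larger than $\sqrt{x}$. If
$t^{2}=\gamma$, then $t$ lies in a fixed finite set, which leaves $O(\sqrt{x})$
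choices for $\alpha$ and hence for $\ell$. The primes $\ell \leq \sqrt{x}$ are
also $O(\sqrt{x})$ in number, and the proposition follows.
\end{proof}

\end{document}
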